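\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}
\title{Existence of principal surfaces and hypersurfaces\\ via backward martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set in $\R^d$ is self-consistent for a random vector $Y$ if its point $X$ nearest to $Y$ satisfies $\E[Y|X]=X$. Hastie and Stuetzle defined principal curves and surfaces by this property and left their existence and number open. We treat codimension one, for square-integrable laws with a positive continuous density on a convex open set. In $\R^3$, every such law has an embedded principal surface of class $C^{1,\alpha}$. For $d\geq4$, it has a principal hypersurface of this class outside a closed set of dimension at most $d-4$. If the density is locally Lipschitz and singular sets of dimension $d-2$ are allowed, then there are infinitely many. The construction adapts to the Euclidean cost the dual problem of backward martingale transport of Kramkov and Xu.
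\end{abstract}

\begin{description}
\item[Keywords:] principal surface, self-consistency, backward martingale, monotonicity formula.
\item[AMS Subject Classification (2020):] 62H25, 49Q20, 49Q22, 60G42.
\end{description}

\section{Introduction}

Let $Y$ be a square-integrable random vector in $\R^d$ whose law $\nu$ has a density $\rho$. For a non-empty closed set $G\subset\R^d$, the point $X$ of $G$ nearest to $Y$ is almost surely unique. We look for hypersurfaces $G$ such that
\begin{equation}\label{eq:sc}
\E[Y|X]=X.
\end{equation}
Hastie and Stuetzle \cite{HS} called this property \emph{self-consistency}. They used it to define principal curves and surfaces, the nonlinear counterparts of principal components. They asked, for curves, which laws have such objects and how many there are.

The existence results that we know from the literature concern special laws. They cover elliptical distributions \cite{HS,TF} and uniform distributions on rectangles and annuli \cite{DS2}; curves for some domains in $\R^3$ are computed in \cite{BBGS}. Solutions of \eqref{eq:sc} are critical points of $\E|Y-X|^2$, but Duchamp and Stuetzle \cite{DS1} showed that in the plane they are saddle points. Much of the later work therefore minimizes this functional under a constraint or a penalty \cite{KKLZ,MP}. Such a change sacrifices \eqref{eq:sc}: by Delattre and Fischer \cite{DF}, a minimizing curve with an active length constraint is never self-consistent.

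Our approach comes from Kramkov and Xu \cite{KX}; see \cite{KS} for higher dimensions. For the indefinite cost $c(x,y)=(x_1-y_1)(x_2-y_2)$, they \emph{maximize} $\E[\inf_{x\in G}c(x,Y)]$ over maximal monotone sets $G\subset\R^2$. They prove that an optimal $G$ carries a backward martingale $X=\E[Y|X]$ in which $X$ is a $c$-nearest point to $Y$. Self-consistency thus results from making the fit as poor as possible within a class of separating sets. For the Euclidean cost, we take the zero sets of centered Lipschitz functions as the separating sets and
\begin{equation}\label{eq:max}
\text{maximize}\quad\int f^2d\nu\quad\text{over}\quad f\in\cF,
\end{equation}
where $\cF$ consists of the $1$-Lipschitz functions on $\R^d$ with $\int f\,d\nu=0$. The convex function $\psi_G$ of \cite{KX} is replaced by Asplund's function $\psi(y)=|y|^2-\dist(y,G)^2$ from \cite{As}.

The value of \eqref{eq:max} is known as the spread constant, and its relation to signed distance functions is also known; see \cite{ABS,BH,NS}. Theorem~\ref{th:crit} shows that the zero set of every non-zero critical point of \eqref{eq:max} satisfies \eqref{eq:sc}. This is a form of the mass balance along the rays of Monge's problem \cite{EG,CFM,Kl}. At that stage the zero set is merely closed, and most of the paper deals with its regularity.

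Theorems~\ref{th:main} and~\ref{th:many} are our principal results. They assume that $\rho$ is positive and continuous on a convex open set $\Omega$ and vanishes elsewhere, as is the case for every log-concave law with a density. By Theorem~\ref{th:main}, the zero set of a maximizer is an embedded $C^{1,\alpha}$ surface in $\Omega$ if $d=3$. If $d\geq4$, it is a $C^{1,\alpha}$ hypersurface outside a set of dimension at most $d-4$. Theorem~\ref{th:sym} gives a connected solution for centrally symmetric laws, with one more possible singularity at the center. For locally Lipschitz $\rho$, Theorem~\ref{th:many} gives solutions with arbitrarily small $\E|Y-X|^2$ and singular sets of dimension at most $d-2$.

The plan of the proof is borrowed from the theory of minimal surfaces: regularity near flat points, instability of cones as in Simons \cite{Si}, and the dimension reduction of Federer \cite{Fe}; see \cite{Gi}. Since \eqref{eq:sc} is nonlocal, the first two steps need different arguments. Theorem~\ref{th:flat} obtains the first from a monotonicity formula for the sublevel sets of $\psi$. Theorem~\ref{th:cone} obtains the second from a moment inequality.

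We do not treat codimension greater than one, and so space curves are not covered. We obtain $C^{1,\alpha}$ rather than $C^\infty$ regularity, and only inside $\Omega$. Apart from Theorem~\ref{th:sym}, the topology of the solutions is not controlled, and they may have several components.

Section~\ref{sec:ex} contains two examples. Elementary facts about signed distance functions are gathered in Appendix~\ref{sec:app}.

\section{A variational problem for self-consistent sets}
\label{sec:var}

Let $d\geq2$. We write $B_r$ for the open ball of radius $r$ centered at the origin, $|A|$ for the Lebesgue measure of a set $A$, and $\|\cdot\|$ for the norm of $L^2(\nu)$. The law $\nu=\rho\,dy$ always satisfies the following condition:
\begin{enumerate}[label=(A)]
\item $\int|y|^2d\nu<\infty$, the set $\Omega=\{\rho>0\}$ is open and convex, and $\rho$ is continuous on $\Omega$.
\end{enumerate}

A $1$-Lipschitz function $f$ on $\R^d$ is a \emph{signed distance function} if $G=\{f=0\}$ is non-empty and $|f|=\dist(\cdot,G)$. A point of $G$ nearest to $y$ is a \emph{foot} of $y$. Almost every $y$ has only one foot, which we denote by $\pi(y)$. A point $x\in G$ is \emph{two-sided} if it is a foot of a point in $\{f>0\}$ and of a point in $\{f<0\}$. By Lemma~\ref{lem:app}, the points with such a foot $x$ form a \emph{ray}
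\[
\{x+tn(x):\ -b(x)\leq t\leq a(x)\},\qquad |n(x)|=1,\quad a(x),b(x)\in(0,\infty],
\]
on which $f(x+tn(x))=t$.

\begin{Definition}
A signed distance function $f$ is \emph{balanced} for a locally integrable function $\rho\geq0$ if the images of $f^+\rho\,dy$ and $f^-\rho\,dy$ under $\pi$ are locally finite and coincide.
\end{Definition}

We call $f\in\cF$ a \emph{critical point} of \eqref{eq:max} if
\begin{equation}\label{eq:crit}
\int fg\,d\nu\leq\int f^2d\nu\quad\text{for every $1$-Lipschitz function $g$}.
\end{equation}
As $\int f\,d\nu=0$, it is enough to check this for $g\in\cF$.

\begin{Theorem}\label{th:crit}
Problem \eqref{eq:max} has a solution, and every solution is a non-zero critical point. For every $\delta>0$, there is a critical point with $0<\|f\|\leq\delta$. Every non-zero critical point agrees $\nu$-a.s.\ with a signed distance function that is balanced for $\rho$ and whose zero set satisfies \eqref{eq:sc}.
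\end{Theorem}

From now on, a critical point is identified with this signed distance function. The last assertion uses the following lemma.

\begin{Lemma}\label{lem:bal}
Let $f$ be balanced for $\rho$. Then $\pi(y)$ is two-sided for almost every $y$ with $f(y)\rho(y)\neq0$. For every bounded Borel function $\zeta$ with bounded support,
\begin{equation}\label{eq:bal}
\int\zeta(\pi)f\rho\,dy=0,\qquad\int\zeta(\pi)(y-\pi)\rho\,dy=0.
\end{equation}
\end{Lemma}

\begin{proof}
The feet of the points of $\{f>0\}$ form a $\sigma$-compact set, and so do the feet of the points of $\{f<0\}$. Both sets carry the common image measure, which proves the first claim. The first identity restates the definition. The second is the first applied to $\zeta n$, because $y-\pi=f\,n(\pi)$ when $\pi$ is two-sided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Every $f\in\cF$ satisfies $|f(y)|\leq|y|+\int|z|\,d\nu$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\cF$ is compact in $L^2(\nu)$. Hence a maximizer exists. It is non-zero, as $\cF$ contains non-constant affine functions, and it satisfies \eqref{eq:crit} by the Cauchy--Schwarz inequality.

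The second assertion is an argument of Lusternik--Schnirelmann type. Suppose that there is no critical point with $0<\|f\|\leq\delta$. By compactness, there is an orthogonal projection $P$ of finite rank $N$ such that $\|f-Pf\|<\delta$ on $\cF$. The set $\cF$ is convex, symmetric, and infinite-dimensional. It therefore contains a centered sphere $S$ of some radius $\eta\in(0,\delta)$ in a subspace of dimension $N+1$.

Cover the compact set $Q=\{f\in\cF:\eta\leq\|f\|\leq\delta\}$ by finitely many open sets $U_i=\{f:\int f(g_i-f)d\nu>0\}$ with $g_i\in\cF$. Choose continuous functions $\chi_i\geq0$ vanishing outside $U_i$ such that $\sum\chi_i\leq1$ on $\cF$ and $\sum\chi_i>0$ on $Q$. Set
\[
T_0f=f+\sum_i\chi_i(f)(g_i-f),\qquad Tf=\tfrac12\bigl(T_0f-T_0(-f)\bigr).
\]
The map $T:\cF\to\cF$ is odd and continuous. We have $\|Tf\|^2-\|f\|^2\geq2\int f(Tf-f)d\nu$, and the right side is non-negative on $\cF$ and bounded away from zero on $Q$. Thus some iterate $T^j$ maps $S$ into $\{\|f\|\geq\delta\}$. The odd map $PT^j$ then has no zero on $S$, contrary to the Borsuk--Ulam theorem.

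Finally, let $f$ be a non-zero critical point and $G=\{f=0\}$. The measures $f^+\nu$ and $f^-\nu$ have equal masses and finite first moments. The Kantorovich--Rubinstein theorem \cite[Theorems 1.3 and 1.14]{Vi} provides a coupling $\gamma$ of them such that $\int|y-z|\,d\gamma$ is the supremum of $\int fg\,d\nu$ over $1$-Lipschitz $g$. By \eqref{eq:crit},
\[
\int|y-z|\,d\gamma=\int f^2d\nu=\int(f(y)-f(z))\,d\gamma .
\]
Hence, for $\gamma$-almost all $(y,z)$, we have $f(y)>0>f(z)$ and $f$ is affine with unit slope on $[z,y]$. Its zero $x$ on this segment satisfies $|y-x|=f(y)$ and $|z-x|=-f(z)$. As $|f|\leq\dist(\cdot,G)$, the point $x$ is a nearest point of $G$ to both $y$ and $z$.

It follows that $f$ agrees $\nu$-a.s.\ with $\sign(f)\dist(\cdot,G)$. This function is $1$-Lipschitz, because a segment joining points of opposite signs meets $G$. The marginals of $\gamma$ have densities, so $\pi(y)=\pi(z)$, $\gamma$-a.s. This is the balance property, and \eqref{eq:bal} gives \eqref{eq:sc}.
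\end{proof}

\section{Regularity near flat points}
\label{sec:flat}

In this section, $\rho\geq0$ is any locally integrable function, and $c$, $C$ denote positive constants that depend only on $d$. A function $g(y)=\ip{y}{e}$ with $|e|=1$ is called \emph{flat}. A zero of a signed distance function $f$ is \emph{regular} if $f$ is differentiable there with a gradient of unit length. The other zeros are \emph{singular}.

\begin{Theorem}\label{th:flat}
There are $\epsilon,\alpha\in(0,1)$, depending only on $d$, with the following property. Let $f$ be balanced for $\rho$, and suppose that $|\rho-1|\leq\epsilon$ and $|f-g|\leq\epsilon$ on $B_4$ for a flat function $g$. Then $G\cap B_1$ consists of regular points and is an embedded $C^{1,\alpha}$ hypersurface.
\end{Theorem}

Five lemmas precede the proof. In all of them,
\begin{equation}\label{eq:H}
f\text{ is balanced for }\rho,\qquad f(0)=0,\qquad|\rho-1|\leq\epsilon\leq\tfrac12\ \text{ on }B_3 .
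\end{equation}
The first lemma says that the two halves of a ray have comparable lengths. We set $\theta=3^{-d-3}$.

\begin{Lemma}\label{lem:opp}
Every $y\in B_1\setminus G$ has a two-sided foot $x$ with $a(x),b(x)\geq\theta|f(y)|$.
\end{Lemma}

\begin{proof}
The points with this property form a relatively closed subset of $B_1\setminus G$. By symmetry, it is thus enough to consider almost every $y\in B_1$ with $f(y)>0$.

For a rational $s\in(0,1)$, let $A_s$ be the $\sigma$-compact set of those $x\in G\cap B_2$ for which there is a unit vector $n$ with $f(x+sn)=s$ and $f(x-2\theta sn)\neq-2\theta s$. Put
\[
T^\pm=\pi^{-1}(A_s)\cap\{\pm f>0\},\qquad T'=T^+\cap\{s/4<f<s/2\}.
\]
If $w\in T^-$, then $x=\pi(w)$ is two-sided, $a(x)\geq s$, and $b(x)<2\theta s$. Hence $w'=w+\frac s2n(x)\in T'$. By Lemma~\ref{lem:app}(e) with $\delta=s/4$, the map $w'\mapsto w$ is $3$-Lipschitz, and so $|T^-|\leq3^d|T'|$. Since $T'$ and $T^-$ lie in $B_3$,
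\[
\frac s8|T'|\leq\int_{T^+}f\rho\,dy=\int_{T^-}|f|\rho\,dy\leq3\theta s|T^-|\leq\frac s9|T'| .
\]
All these terms must vanish. Therefore, almost every $y\in B_1$ with $f(y)>0$ has its foot outside all the sets $A_s$. It remains to take $s$ between $f(y)/2$ and $f(y)$.
\end{proof}

The convex function $\psi(y)=|y|^2-f(y)^2$ satisfies $0\leq\psi(y)\leq|y|^2$. For $r>0$, we define
\begin{gather*}
K_r=\{\psi\leq r^2\},\qquad\ell(r)=\sup_{y\in K_r}|y|,\\
u=(r^2-\psi)^+,\qquad\Phi(r)=\int u^2dy,\qquad W(r)=r^{-d-4}\Phi(r).
\end{gather*}
By convexity, $B_r\subset K_r\subset K_{\lambda r}\subset\lambda^2K_r$ for $\lambda\geq1$. Thus $\ell$ is either identically infinite, or finite, continuous, and non-decreasing. As $u\geq r^2/2$ on $\frac12K_r$,
\begin{equation}\label{eq:vol}
cr^4|K_r|\leq\Phi(r)\leq r^4|K_r|.
\end{equation}
The next two lemmas show that $W(r)$ measures the flatness of $f$ at the scale $r$.

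\begin{Lemma}\label{lem:long}
If $4r\leq\lambda\leq\min(\ell(r),1)$, then there are $x\in G$ with $|x|\leq r$ and a unit vector $e$ such that $f(x+te)=t$ for $|t|\leq\theta\lambda/4$. Moreover,
\begin{equation}\label{eq:flat}
|f(y)-\ip{y}{e}|\leq C(r^2+|y|^2)/\lambda,\qquad y\in\R^d .
\end{equation}
\end{Lemma}

\begin{proof}
Take $w\in K_r$ with $|w|=\lambda$. Then $w/2\in K_r\setminus G$, because $G\cap K_r$ lies in the closure of $B_r$. Let $x$ be the foot of $w/2$ given by Lemma~\ref{lem:opp}. As $2x\in\partial\psi(w/2)$,
\[
|x|^2\leq\psi\bigl(\tfrac12(w+x)\bigr)-\psi(\tfrac12w)\leq\tfrac12(r^2+|x|^2).
\]
Hence $|x|\leq r$ and $|f(w/2)|\geq\lambda/4$, and we may take $e=n(x)$. Lemma~\ref{lem:app}(d), applied at $y$ and at $0$, gives \eqref{eq:flat}.
\end{proof}

\begin{Lemma}\label{lem:shape}
Let $C_0=1+1/\theta$ and $M=13/\theta$, and suppose that $\ell=\ell(r)\leq1/M$.
\begin{enumerate}
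\item On the set $\{|\pi|<r\}$ we have $\psi\leq C_0r^2$. Hence this set lies in $C_0K_r\subset B_1$.
\item If $\ell\geq Mr$, then there is a unit vector $e$ such that
\begin{align}
|\ip{z}{e}|&\leq C(r^2+|z|^2)/\ell,&&z\in G,\label{eq:G}\\
|y-f(y)e|&\leq Cr,&&y\in K_r.\label{eq:K}
\end{align}
\item $c\ell/r\leq W(r)\leq C\ell/r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $x=\pi(y)$ and $|x|<r$. If $y\in B_1$, then $x$ is also a foot of $x-\theta(y-x)$, by Lemma~\ref{lem:opp}. The value of $\psi$ at this point is $|x|^2-2\theta\ip{x}{y-x}\geq0$. Hence $\psi(y)=|x|^2+2\ip{x}{y-x}\leq C_0r^2$, and so $|y|\leq C_0\ell\leq1/2$. The case $|y|\geq1$ cannot occur, since the same argument would apply to a point of $[x,y]$ with norm $3/4$.

(b) Take $x$ and $e$ from Lemma~\ref{lem:long} with $\lambda=\ell$, and put $\delta=\theta\ell/12>r$. The function $t\mapsto\psi(x+te)$ is affine and non-negative on $[-3\delta,3\delta]$, so it does not exceed $2r^2$ there. By convexity,
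\[
\psi(\pm\delta e)\leq\tfrac13\bigl(\psi(x\pm3\delta e)+\psi(-x)+\psi(0)\bigr)\leq r^2 .
\]
This gives \eqref{eq:G}, because $\psi(\pm\delta e)\geq\pm2\delta\ip{z}{e}-|z|^2$ for $z\in G$.

Next, $f(-\delta e)\leq-\delta+|x|<0$ and $f(-\delta e)^2\geq\delta^2-r^2$, so that $f(-\delta e)\leq-\delta+r^2/\delta$. Let $y\in K_r$ and $f(y)\geq0$. Lemma~\ref{lem:app}(b) with $w=-\delta e$, together with $f(y)\leq\ell$, yields
\[
f(y)-\ip{y}{e}\leq r^2/\delta+f(y)r^2/\delta^2\leq Cr^2/\ell .
\]
Hence $|y-f(y)e|^2=\psi(y)+2f(y)(f(y)-\ip{y}{e})\leq Cr^2$. For $f(y)\leq0$ we use $w=\delta e$.

(c) The set $K_r$ contains the convex hull of $B_r$ and a point of norm $\ell$, so $|K_r|\geq cr^{d-1}\ell$. The bound $|K_r|\leq Cr^{d-1}\ell$ follows from \eqref{eq:K} if $\ell\geq Mr$ and is obvious otherwise. Now apply \eqref{eq:vol}.
\end{proof}

We come to the monotonicity formula. Put
\[
u_0=(r^2-|\pi|^2)^+,\qquad D=\psi-|\pi|^2=2\ip{\pi}{y-\pi},\qquad I(r)=\int|u-u_0|\,|D|\,dy .
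\]
Note that $|u-u_0|\leq|D|$ and $(u-u_0)D\leq0$.

\begin{Lemma}\label{lem:mono}
Let $\ell(r)\leq1/M$. For every Lipschitz function $\omega$ on $B_1$,
\begin{equation}\label{eq:der}
r^{d+5}\frac{d}{dr}\Bigl(r^{-d-4}\int u^2\omega\,dy\Bigr)=2\int uD\omega\,dy+\int u^2\ip{y}{\nabla\omega}\,dy .
\end{equation}
Moreover,
\begin{equation}\label{eq:mono}
|r^{d+5}W'(r)+2I(r)|\leq C\epsilon\,\Phi(r).
\end{equation}
\end{Lemma}

\begin{proof}
Let $J=\int u^2\omega\,dy$. Then $rJ'=4r^2\int u\omega\,dy=4J+4\int u\psi\omega\,dy$. Since $\nabla(u^2)=-4u\pi$, integration of the divergence of $u^2\omega y$ gives
\[
d\cdot J=4\int u\ip{\pi}{y}\omega\,dy-\int u^2\ip{y}{\nabla\omega}\,dy .
\]
Subtracting and using $\psi-\ip{\pi}{y}=D/2$, we get \eqref{eq:der}.

For $\omega=1$, the right side of \eqref{eq:der} equals $-2I+2\int u_0D\,dy$. By \eqref{eq:bal}, $\int u_0D\rho\,dy=0$. Lemma~\ref{lem:shape}(a) and \eqref{eq:vol} then show that $|\int u_0D\,dy|\leq C\epsilon r^4|K_r|\leq C\epsilon\Phi$.
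\end{proof}

The key point is that the term $I$ cannot be small when $f$ is nearly flat.

\begin{Lemma}\label{lem:decay}
There are $\epsilon_0,\alpha\in(0,\frac12]$ and $W_0>0$, depending only on $d$, such that $rW'(r)\leq-\alpha W(r)$ whenever $\epsilon\leq\epsilon_0$, $\ell(r)\leq1/M$, and $W(r)\geq W_0$.
\end{Lemma}

\begin{proof}
For large $W_0$, Lemma~\ref{lem:shape}(c) gives $\ell\geq Mr$. Let $e$ be the vector from Lemma~\ref{lem:shape}(b). The function $u^2$ is unimodal on every line. By \eqref{eq:K}, it vanishes outside a cylinder of radius $Cr$ around $\R e$. Hence $\int|\partial_e(u^2)|\,dy\leq Cr^{d+3}$. Integrating by parts and using \eqref{eq:K} again, we obtain
\[
\Phi=-\int\ip{y}{e}\,\partial_e(u^2)\,dy\leq4\int uf\ip{\pi}{e}\,dy+Cr^{d+4}.
\]
The set $\{u+u_0>0\}$ lies in $C_0K_r$. On this set, $|f|\leq C_0\ell$ and $|\pi|^2\leq r^2+|D|$, so \eqref{eq:G} gives
\[
|f\ip{\pi}{e}|\leq C(r^2+|\pi|^2)\leq C(r^2+|D|).
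\]
By \eqref{eq:bal}, $\int u_0f\ip{\pi}{e}\rho\,dy=0$, and thus $|\int u_0f\ip{\pi}{e}\,dy|\leq C\epsilon\Phi$. Further, $\int|u-u_0|^2dy\leq I$. By the Cauchy--Schwarz inequality and \eqref{eq:vol},
\[
\int|u-u_0|\,|f\ip{\pi}{e}|\,dy\leq Cr^2|K_r|^{1/2}I^{1/2}+CI\leq C\sqrt{\Phi I}+CI .
\]
As $r^{d+4}=\Phi/W$, these estimates combine to
\[
\Phi\leq C\sqrt{\Phi I}+CI+C(\epsilon_0+1/W_0)\Phi .
\]
Once $C(\epsilon_0+1/W_0)\leq1/2$, we get $I\geq c\Phi$, where $c$ does not depend on $\epsilon_0$ and $W_0$. After decreasing $\epsilon_0$, the claim follows from \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
Fix $z\in G\cap B_1$ and move it to the origin. Then \eqref{eq:H} holds, and $f(e)\geq1-2\epsilon$ for $e=\nabla g$. Hence $\psi(e)\leq4\epsilon$ and $\ell(2\sqrt\epsilon)\geq1$. We claim that, for small $\epsilon$,
\begin{equation}\label{eq:growth}
\min(\ell(r),1)\geq cr^{1-\alpha},\qquad0<r\leq1 .
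\end{equation}
This is clear if $\ell(r)\geq1/M$. Otherwise, $\ell(r_0)=1/M$ for some $r_0\in(r,2\sqrt\epsilon]$. By Lemma~\ref{lem:shape}(c), $W(r_0)\geq c/r_0$, which exceeds $W_0$ if $\epsilon$ is small. Lemma~\ref{lem:decay} shows that $W$ stays above $W_0$ on $(0,r_0]$ and that $W(r)\geq(r_0/r)^\alpha W(r_0)\geq cr^{-\alpha}$. Another use of Lemma~\ref{lem:shape}(c) proves \eqref{eq:growth}.

By \eqref{eq:growth} and \eqref{eq:flat}, for every $r\leq c$ there is a unit vector $e_r$ such that $|f(y)-\ip{y}{e_r}|\leq Cr^{1+\alpha}$ on $B_r$. Then $|e_r-e_{r/2}|\leq Cr^\alpha$, and the vectors converge along dyadic radii. In the original coordinates, we obtain unit vectors $e(z)$ such that
\[
|f(y)-\ip{y-z}{e(z)}|\leq C|y-z|^{1+\alpha},\qquad z\in G\cap B_1,\ y\in\R^d .
\]
In particular, $z$ is regular. Comparing the estimates for $z$ and $z'$ on the ball of radius $|z-z'|$ around $z$, we get $|e(z)-e(z')|\leq C|z-z'|^\alpha$. Also, $|\ip{z'-z}{e(z)}|\leq C|z'-z|^{1+\alpha}$.

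Consider a small cylinder centered at $z_0\in G\cap B_1$ with axis $e(z_0)$. Each segment joining its bases parallel to the axis meets $G$, since $f$ changes sign on it. By the last two inequalities, it meets $G$ only once, and the resulting graph is differentiable with the H\"older continuous normal $e(z)$.
\end{proof}

We write $f_{z,r}(y)=f(z+ry)/r$ for $z\in G$ and $r>0$. This function is balanced for the positive multiples of $\rho(z+r\,\cdot)$.

\begin{Remark}\label{rem:sing}
If \eqref{eq:H} holds, $\rho$ is continuous at $0$, and $0$ is singular, then $\ell(r)=O(r)$ as $r\to0$. Otherwise, by \eqref{eq:flat}, Theorem~\ref{th:flat} would apply to some $f_{0,r}$.
\end{Remark}

\begin{Remark}\label{rem:leb}
Let $f$ be balanced for $\rho\equiv1$ and $f(0)=0$. By rescaling, Lemma~\ref{lem:long} holds without the restriction $\lambda\leq1$. If $\ell$ were infinite, \eqref{eq:flat} would make $f$ flat. But a flat function is not balanced for $\rho\equiv1$, as its image measures are not locally finite. Hence all $K_r$ are bounded. By rescaling again, \eqref{eq:mono} with $\epsilon=0$ gives
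\begin{equation}\label{eq:leb}
W'(r)=-2r^{-d-5}I(r)\leq0,\qquad r>0 .
\end{equation}
\end{Remark}

\section{Balanced cones in $\R^3$}
\label{sec:cone}

A function $h$ is \emph{homogeneous} if $h(ry)=rh(y)$ for $r>0$. A $1$-Lipschitz function $h$ is \emph{locally maximal} if $\int(\tilde h^2-h^2)\,dy\leq0$ for every $1$-Lipschitz $\tilde h$ that equals $h$ outside a bounded set.

\begin{Theorem}\label{th:cone}
A homogeneous signed distance function $h$ on $\R^3$ that is balanced for $\rho\equiv1$ is not locally maximal.
\end{Theorem}

We apply the notation of the previous sections to $h$. Its zero set $G$ is a cone. Thus $\ip{x}{y-x}=0$ and $\psi(y)=|x|^2$ whenever $x$ is a foot of $y$. By Remark~\ref{rem:leb}, $K=\{\psi\leq1\}$ is a convex body. In the polar coordinates $(r,y)\mapsto ry$, $r>0$, $y\in\partial K$, Lebesgue measure takes the form $3|K|r^2dr\,m(dy)$ with a probability measure $m$ on $\partial K$. We write $m(\cdot)$ and $m(\cdot|x)$ for expectations and conditional expectations under $m$.

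Let $\Lambda$ be the set of two-sided points of unit length. On $\partial K$, we consider the random variables $x=\pi(y)$, $t=h(y)$, and $n=n(x)$, with the convention $n=0$ for $x\notin\Lambda$.

\begin{Lemma}\label{lem:needle}
Under $m$, we have $t=0$ on $\{x\notin\Lambda\}$. Given $x\in\Lambda$, the variable $t$ has mean zero and an affine density on $[-b(x),a(x)]$. Moreover,
\begin{equation}\label{eq:mom}
m(x)=0,\qquad m(t^2x)=0,\qquad3m(t^2n)=5m(t^3x).
\end{equation}
\end{Lemma}

\begin{proof}
The first claim and the identity $m(t|x)=0$ follow from Lemma~\ref{lem:bal}, with $\zeta$ the indicator of a truncated cone.

Let $\Lambda_\delta=\{x\in\Lambda:a(x),b(x)\geq\delta\}$. By Lemma~\ref{lem:app}(d,e), $n$ is Lipschitz on $\Lambda_\delta$, and $|\ip{\tilde x-x}{n(x)}|\leq|\tilde x-x|^2/(2\delta)$ there. Also, $|\ip{\tilde x-x}{x}|=|\tilde x-x|^2/2$. Near a point $x_0$, the chords of $\Lambda_\delta$ are therefore almost parallel to $x_0\times n(x_0)$, and the projection on this direction is bi-Lipschitz. Hence $\Lambda$ is a countable disjoint union of Borel pieces, each with a bi-Lipschitz parametrization $x(s)$, $s\in E\subset\R$, for which $n(s)$ is Lipschitz.

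For almost every $s$, the derivative $x'\neq0$ is orthogonal to $x$ and $n$. So is $n'$, because $|n|=1$ and $\ip{n}{x}=0$. Thus $n'=-\kappa x'$ for a scalar $\kappa(s)$. The map
\[
(r,s,t)\mapsto r(x(s)+tn(s)),\qquad r>0,\quad s\in E,\quad-b<t<a,
\]
is injective and has the Jacobian $r^2|x'|\,|1-\kappa t|$. By the area formula, the endpoints $t=a$ and $t=-b$ contribute a null set, and the conditional density of $t$ is proportional to $|1-\kappa t|$.

To remove the absolute value, fix a rational $t$. For two parameters $s,\tilde s$ in the set $\{s\in E:-b\leq t\leq a\}$, the monotonicity of $\partial\psi$ gives $\ip{x+tn-\tilde x-t\tilde n}{x-\tilde x}\geq0$. Letting $\tilde s\to s$, we get $1-\kappa t\geq0$ almost everywhere on this set. Hence the density is affine.

For almost all $ry$, we have $\nabla h(ry)=n$ and $\nabla\psi(ry)=2rx$. Integrating the gradient of $h^j(1-\psi)^+$ over $\R^3$ in polar coordinates, we obtain
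\[
j\,m(t^{j-1}n)=(j+2)\,m(t^jx),
\]
where the left side is $0$ for $j=0$. As $m(tn)=0$, the cases $j=0,2,3$ give \eqref{eq:mom}.
\end{proof}

\begin{Lemma}\label{lem:var}
We have $m(t^2)<4/9$.
\end{Lemma}

\begin{proof}
Put $v=3m(t^2|x)$ and $\tau=5m(t^3|x)$. We must show that $m(v)<4/3$. Let $y^+$ and $y^-$ be maximum and minimum points of $h$ on $\partial K$, and let $2L=h(y^+)-h(y^-)$.

Given $x\in\Lambda$, Lemma~\ref{lem:needle} allows us to write $t=l(\xi-\beta)$. Here $l=(a+b)/2\leq L$, $|\beta|\leq1/3$, and $\xi$ has the density $\frac12(1+3\beta\xi)$ on $[-1,1]$. The first three moments of $\xi$ are $\beta$, $1/3$, and $3\beta/5$. With
\[
\sigma=1-3\beta^2,\qquad k=(2\beta-10\beta^3)/\sigma,
\]
we find that
\[
a=l(1-\beta),\qquad b=l(1+\beta),\qquad v=\sigma l^2,\qquad\tau=-vlk .
\]
If $L\leq9/8$, then $v\leq81/64<4/3$. We may thus assume that $L>9/8$.

We claim that
\begin{equation}\label{eq:poly}
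\frac{\sigma}{2(1+\beta)^2}+\frac38\leq\frac98(1-k^+),\qquad|\beta|\leq\frac13 .
\end{equation}
For $\beta\leq0$, we have $k^+=0$, and \eqref{eq:poly} is equivalent to $(1+3\beta)^2\geq0$. For $\beta\geq0$, the difference of the two sides, multiplied by $4\sigma(1+\beta)^2$, equals
\begin{multline*}
1-3\beta-12\beta^2+18\beta^3+63\beta^4+45\beta^5\\
=\tfrac14(2-3\beta-15\beta^2)^2+\tfrac34\beta^2(1-3\beta)^2+45\beta^5\geq0 .
\end{multline*}
This proves \eqref{eq:poly}. In particular, $k^+<1$. As $L>9/8$, we deduce that
\[
q=\max_{|\beta|\leq1/3}\Bigl(\frac{\sigma}{2(1+\beta)^2}+Lk^+\Bigr)<L-\frac38 .
\]

Define $p^\pm=\frac12+qv\pm\tau$. For $x\in\Lambda$,
\[
\frac vb=\frac{\sigma l}{1+\beta}\leq\frac12+\frac{v\sigma}{2(1+\beta)^2}\leq\frac12+v(q-Lk^+)\leq p^+ .
\]
Replacing $\beta$ by $-\beta$ gives $v/a\leq p^-$. For $x\notin\Lambda$, we have $v=0$ and $p^\pm=1/2$. In both cases, the points $x\mp(v/p^\pm)n$ lie on $\partial K$, and $h$ takes the values $\mp v/p^\pm$ there. Lemma~\ref{lem:app}(b) yields
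\[
\ip{p^\pm x\mp vn}{y^\pm}\leq p^\pm\mp v\,h(y^\pm).
\]
By \eqref{eq:mom}, the left sides have mean zero. Taking expectations and adding the two inequalities, we get $2L\,m(v)\leq1+2q\,m(v)$. Since $L-q>3/8$, it follows that $m(v)<4/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
Choose $\lambda>1$ with $\lambda\,m(t^2)<4/9$. For $\chi\in C_c^\infty(\R)$ and $\varphi(r)=r^{-3/2}\chi(\log r)$, we have
\[
\int_0^\infty r^2\varphi^2dr=\int\chi^2,\qquad\int_0^\infty r^4\varphi'^2dr=\frac94\int\chi^2+\int\chi'^2 .
\]
A slowly varying $\chi\neq0$ therefore gives
\[
Q=\int_0^\infty\bigl(r^2\varphi^2-\lambda\,m(t^2)\,r^4\varphi'^2\bigr)dr>0 .
\]
Regard $r=\sqrt\psi$ as a function on $\R^3$. It is Lipschitz, and almost everywhere its gradient is a unit vector orthogonal to $\nabla h$. The function
\[
h_\delta=\delta\varphi(r)+h\bigl(1-\tfrac12\lambda\delta^2\varphi'(r)^2\bigr)
\]
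equals $h$ outside a bounded set. It is $1$-Lipschitz for small $\delta>0$, because
\[
|\nabla h_\delta|^2\leq\delta^2\varphi'^2(1-\lambda\delta h\varphi'')^2+\bigl(1-\tfrac12\lambda\delta^2\varphi'^2\bigr)^2=1+\delta^2\varphi'^2(1-\lambda+O(\delta)).
\]
As $m(t)=0$, we have $\int(h_\delta^2-h^2)\,dy=3|K|Q\delta^2+O(\delta^3)$, which is positive for small $\delta$.
\end{proof}

\section{Principal hypersurfaces}
\label{sec:main}

We return to a law $\nu$ satisfying (A). The exponent $\alpha$ is that of Theorem~\ref{th:flat}, and $\dim$ stands for the Hausdorff dimension.

\begin{Definition}
A closed set $G$ is a \emph{principal hypersurface with singular set $\Sigma$} if it satisfies \eqref{eq:sc}, the set $\Sigma\subset G\cap\Omega$ is closed in $\Omega$, and $(G\cap\Omega)\setminus\Sigma$ is an embedded hypersurface, locally of class $C^{1,\alpha}$, that contains $X$ almost surely.
\end{Definition}

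\begin{Theorem}\label{th:main}
Let $d\geq3$. The zero set of every solution to \eqref{eq:max} is a principal hypersurface. Its singular set $\Sigma$ is empty if $d=3$, and $\dim\Sigma\leq d-4$ if $d\geq4$.
\end{Theorem}

\begin{Theorem}\label{th:sym}
Let $d\geq3$ and $\rho(-y)=\rho(y)$. Then there is a principal hypersurface $G=-G$ such that $G\cap\Omega$ is connected. Its singular set is contained in $\{0\}$ if $d=3$, and has dimension at most $d-4$ if $d\geq4$.
\end{Theorem}

\begin{Theorem}\label{th:many}
Let $d\geq2$, and let $\rho$ be locally Lipschitz on $\Omega$. The zero set of every non-zero critical point of \eqref{eq:max} is a principal hypersurface with $\dim\Sigma\leq d-2$. In particular, there are infinitely many such hypersurfaces, and their errors $\E|Y-X|^2>0$ can be arbitrarily small.
\end{Theorem}

In the lemmas below, $f$ is a non-zero critical point, $G$ is its zero set, and $\Sigma$ is the set of its singular points in $\Omega$.

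\begin{Lemma}\label{lem:princ}
If $|\Sigma|=0$, then $G$ is a principal hypersurface with singular set $\Sigma$.
\end{Lemma}

\begin{proof}
If $z\in G\cap\Omega$ is regular, then Theorem~\ref{th:flat} applies to $f_{z,r}$ and $\rho(z+r\,\cdot)/\rho(z)$ for small $r$. Thus $\Sigma$ is closed in $\Omega$, and the rest of $G\cap\Omega$ is a $C^{1,\alpha}$ hypersurface. It follows that $\nu(G)=0$. By Lemma~\ref{lem:bal}, $X$ is almost surely two-sided, and hence regular by Lemma~\ref{lem:app}(d). Theorem~\ref{th:crit} gives \eqref{eq:sc}, which implies $X\in\Omega$ because $\Omega$ is open and convex.
\end{proof}

For $z\in G\cap\Omega$, let $\cB(z)$ be the family of locally uniform limits of the sequences
\begin{equation}\label{eq:seq}
f_j=f_{z_j,r_j},\qquad z_j\in G,\quad z_j\to z,\quad r_j\to0 .
\end{equation}
The function $f_j$ is balanced for $\rho_j=\rho(z_j+r_j\,\cdot)/\rho(z)$, and $\rho_j\to1$ locally uniformly. By Lemma~\ref{lem:app}(f), every $g\in\cB(z)$ is a signed distance function, and $g_{w,r}\in\cB(z)$ whenever $g(w)=0$. A diagonal argument shows that $\cB(z)$ is closed. We write $\Sigma_g$ for the set of singular points of $g$. A \emph{tangent} of $g$ at a zero $w$ is a limit of $g_{w,r_j}$ with $r_j\to0$; tangents of $f$ are defined in the same way.

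\begin{Lemma}\label{lem:blow}
Let $g\in\cB(z)$.
\begin{enumerate}
\item Either $g$ is flat, or it is balanced for $\rho\equiv1$.
\item Let $g_j\to g$, where $(g_j)$ has the form \eqref{eq:seq} or lies in $\cB(z)$. If $w_j$ is singular for $g_j$ and $w_j\to w$, then $w\in\Sigma_g$.
\item Every tangent $h$ of $g$ at $w\in\Sigma_g$ is homogeneous. If $g\not\equiv0$, then $h\not\equiv0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $f_j\to g$ as in \eqref{eq:seq}, and let $\pi_j$ be the corresponding projections. Suppose that, along a subsequence, there are $y_j$ with $|y_j|\to\infty$ and with $x_j=\pi_j(y_j)$ bounded. Fix $R>0$ and apply the rescaled Lemma~\ref{lem:opp} to the point of $[x_j,y_j]$ at distance $R$ from $x_j$. It shows that $x_j$ is two-sided and $a(x_j),b(x_j)\geq\theta R$ for large $j$. As $R$ is arbitrary, $g$ is flat by Lemma~\ref{lem:app}(d).

Otherwise, for each $\zeta\in C_c(\R^d)$, the functions $\zeta(\pi_j)$ vanish outside a fixed ball for large $j$. Since $\pi_j$ converges almost everywhere to the projection for $g$, we can pass to the limit in $\int\zeta(\pi_j)f_j\rho_j\,dy=0$. Hence $g$ is balanced.

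(b) The functions $g_j$ are not flat, so they are balanced. If $w$ were regular, then for a small $r$ and all large $j$, Theorem~\ref{th:flat} would apply to $(g_j)_{w_j,r}$. The points $w_j$ would then be regular.

(c) We may take $w=0$. By (a) and (b), $g$ and $h$ are balanced for $\rho\equiv1$. By Remarks~\ref{rem:sing} and~\ref{rem:leb}, $\ell_g(r)=O(r)$ and $W_g$ has a finite limit at $0$. Dominated convergence gives $W_h(r)=\lim_jW_g(r_jr)=W_g(0+)$ for all $r$. By \eqref{eq:leb}, $I_h\equiv0$, and so $D=0$ almost everywhere for $h$. This means that $\ip{y}{\nabla\psi_h}=2\psi_h$. Hence $|h|$ is homogeneous, and by continuity so is $h$.

If $g\not\equiv0$, then $\psi_g(y)<|y|^2$ on an open set. For large $r$, $W_g(r)$ then exceeds the constant value of $W$ for the zero function. As $W_h=W_g(0+)\geq W_g(r)$, we get $h\not\equiv0$.
\end{proof}

The next lemma is Federer's dimension reduction. We use three standard properties of the Hausdorff measure $\cH^s$ and the Hausdorff content $\cH^s_\infty$; see \cite[Chapter~11]{Gi}. First, they have the same null sets. Second, if $\cH^s(A)>0$, then there are $z\in A$ and $r_j\to0$ such that $\inf_jr_j^{-s}\cH^s_\infty(A\cap(z+B_{r_j}))>0$. Third, if every neighborhood of a compact set $A$ contains $A_j$ for large $j$, then $\cH^s_\infty(A)\geq\limsup_j\cH^s_\infty(A_j)$.

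\begin{Lemma}\label{lem:red}
Let $k\in\{1,\dots,d\}$, $s\geq0$, and $s>d-k-1$. If $A\subset\Sigma$ and $\cH^s(A)>0$, then there are $z\in A$ and a homogeneous $h\in\cB(z)$ that is balanced for $\rho\equiv1$ and, after a rotation, depends only on $y_1,\dots,y_k$. If $0$ is not a tangent of $f$ at $z$, then $h\not\equiv0$.
\end{Lemma}

\begin{proof}
The three properties and Lemma~\ref{lem:blow}(b) yield $z\in A$ and a tangent $g$ of $f$ at $z$ with $\cH^s(\Sigma_g)>0$. In the same way, $g$ has a tangent $h$ at a singular point with $\cH^s(\Sigma_h)>0$. By Lemma~\ref{lem:blow}(c), $h$ is homogeneous.

Let $V$ be the largest subspace along which $h$ is translation invariant. If $\dim V<d-k$, then $\cH^s(V)=0$. Thus $h$ has a homogeneous tangent $h'$ at some $w\in\Sigma_h\setminus V$ with $\cH^s(\Sigma_{h'})>0$. It is invariant along $V+\R w$, since
\[
h_{w,r}(y+tw)=(1+rt)\,h_{w,r}\bigl(y/(1+rt)\bigr).
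\]
After finitely many such steps, $\dim V\geq d-k$. The final function has singular points, so it is balanced by Lemma~\ref{lem:blow}(a). If $g\not\equiv0$, it is non-zero by Lemma~\ref{lem:blow}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ solve \eqref{eq:max}, so that it has the largest variance among $1$-Lipschitz functions. We first show that every $g\in\cB(z)$ is locally maximal. Let $f_j\to g$ as in \eqref{eq:seq}, and let $\tilde g$ be $1$-Lipschitz and equal to $g$ outside $B_R$. With $\delta_j=\sup_{B_{2R}}|f_j-g|$, define
\[
\tilde f_j=\max\bigl(\tilde g-\delta_j,\min(f_j,\tilde g+\delta_j)\bigr)\ \text{ on }B_{2R},\qquad\tilde f_j=f_j\ \text{ outside }B_R .
\]
The two formulas agree on the overlap, $\tilde f_j$ is $1$-Lipschitz, and $\tilde f_j\to\tilde g$. The variance of $r_j\tilde f_j((\cdot-z_j)/r_j)$ under $\nu$ exceeds that of $f$ by
\[
\rho(z)\,r_j^{d+2}\Bigl(\int(\tilde g^2-g^2)\,dy+o(1)\Bigr)+O(r_j^{2d+2}).
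\]
Hence $\int(\tilde g^2-g^2)\,dy\leq0$.

Suppose now that $\cH^s(\Sigma)>0$, where $s=0$ if $d=3$ and $s>d-4$ if $d\geq4$. Lemma~\ref{lem:red} with $k=3$ gives a locally maximal function $g(y,w)=h(y)$, $(y,w)\in\R^3\times\R^{d-3}$, that is homogeneous and balanced for $\rho\equiv1$. Testing the balance on product sets shows that $h$ is balanced on $\R^3$. By Theorem~\ref{th:cone}, there is a $1$-Lipschitz $\tilde h$, equal to $h$ outside some $B_R$, with $\int(\tilde h^2-h^2)\,dy>0$. For $d=3$, this is a contradiction.

For $d\geq4$, set $\tilde g(y,w)=\tilde h(y)$ if $|w|\leq N$, and $\tilde g(y,w)=h(y)$ if $|y|\geq R$ or $|w|\geq N+4R$. As $|\tilde h(y)-h(y')|\leq4R$ for $y,y'\in B_R$, this function is $1$-Lipschitz on its domain. Extend it to a $1$-Lipschitz function on $\R^d$. The integral of $\tilde g^2-g^2$ is a positive multiple of $N^{d-3}$, up to $O(N^{d-4})$. For large $N$, this contradicts local maximality.

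We have proved the bounds on $\Sigma$, and Lemma~\ref{lem:princ} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Let $f$ maximize $\|f\|$ over the odd elements of $\cF$. The left side of \eqref{eq:crit} depends only on the odd part of $g$, so $f$ is a non-zero critical point. Its signed distance version is again odd. For $z\neq0$, the competitors from the previous proof can be made odd by modifying $f$ near $z$ and $-z$ at the same time. That proof thus applies to $\Sigma\setminus\{0\}$, and only connectedness remains.

Suppose that $G\cap\Omega$ is disconnected. It then has a non-empty, relatively open and closed subset $A$ with $0\notin A$. Put $G_2=A\cup(-A)$ and $G_1=(G\cap\Omega)\setminus G_2$. The symmetric open sets $U_1=\Omega\setminus G_2$ and $U_2=\Omega\setminus G_1$ cover $\Omega$, and $\sign f$ is locally constant on $U_1\cap U_2$. This transition function defines a double cover of $\Omega$, which is trivial because $\Omega$ is convex. Hence there are locally constant $s_i:U_i\to\{\pm1\}$ with $\sign f=s_1s_2$ on $U_1\cap U_2$, and this pair is unique up to a common sign.

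The pair $(s_1(-y),-s_2(-y))$ has the same property, and its first component agrees with $s_1$ at $0\in U_1$. Therefore $s_2$ is odd. Let $g=s_2\dist(\cdot,G_1)$ on $U_2$ and $g=0$ on $G_1$. This function is odd and $1$-Lipschitz on $\Omega$, and it has an odd $1$-Lipschitz extension to $\R^d$. We have $|g|\geq|f|$ on $\Omega$, with strict inequality near $G_2$. This contradicts the choice of $f$.
\end{proof}

A critical point that is not a maximizer could a priori vanish on a large set. The last lemma excludes this.

\begin{Lemma}\label{lem:nondeg}
If $\rho$ is locally Lipschitz on $\Omega$, then $0$ is not a tangent of $f$ at any point of $G\cap\Omega$.
\end{Lemma}

\begin{proof}
Suppose that $f_{z,r_j}\to0$. After a translation and a rescaling, $z=0$, condition \eqref{eq:H} holds, and $\rho$ is Lipschitz on $B_1$. The origin is singular, so $\ell(r)=O(r)$ by Remark~\ref{rem:sing}. With $\bar u=(r^2-|y|^2)^+\leq u$, define
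\[
E(r)=r^{-d-4}\int(u^2-\bar u^2)\rho\,dy\geq0 .
\]
Apply \eqref{eq:der} with $\omega=\rho$ to $f$ and to the zero function. By \eqref{eq:bal}, $\int uD\rho\,dy=\int(u-u_0)D\rho\,dy\leq0$. Hence, for small $r$,
\[
E'(r)\leq r^{-d-5}\int(u^2-\bar u^2)\ip{y}{\nabla\rho}\,dy\leq C_1E(r),
\]
where $C_1$ does not depend on $r$. As $E(r_j)\to0$, Gronwall's inequality gives $E=0$ near $0$. Thus $z$ belongs to the interior $U$ of $G\cap\Omega$.

It remains to show that $U$ is empty. If it is not, then, as $U\neq\Omega$, some open ball in $U$ has a boundary point $z\in\Omega\setminus U$. By the first part, a tangent $g$ of $f$ at $z$ is non-zero. But $g$ vanishes on a half-space, and its tangent at an interior point of this half-space is $0$. This contradicts Lemma~\ref{lem:blow}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:many}]
Suppose that $\cH^s(\Sigma)>0$ for some $s>d-2$. Lemmas~\ref{lem:red} and~\ref{lem:nondeg} give a homogeneous $h\not\equiv0$ that depends only on $y_1$ and is balanced for $\rho\equiv1$. Then $|h(y)|=|y_1|$ on a half-space, so $\psi_h$ vanishes on a half-line. This contradicts Remark~\ref{rem:leb}. Hence $\dim\Sigma\leq d-2$, and Lemma~\ref{lem:princ} applies. The last assertion follows from Theorem~\ref{th:crit}, because $\E|Y-X|^2=\|f\|^2$.
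\end{proof}

\section{Examples}
\label{sec:ex}

\begin{Example}[Gaussian law]
Let $\nu$ be a non-degenerate centered Gaussian law. Let $\lambda$ be the largest eigenvalue of its covariance matrix and $e$ a corresponding unit eigenvector. The Gaussian Poincar\'e inequality gives $\|f\|^2\leq\lambda$ on $\cF$, so $f(y)=\ip{y}{e}$ solves \eqref{eq:max}. The hypersurface of Theorem~\ref{th:main} thus generalizes the hyperplane orthogonal to the first principal axis, which is the principal hyperplane with the worst fit. The hypersurfaces with a small error come from Theorem~\ref{th:many}.
\end{Example}

\begin{Example}[Self-consistent sets may be singular]
Let $p+q=d$ with $p,q\geq1$. For $y=(y',y'')\in\R^p\times\R^q$, define
\[
h=\sqrt{q/d}\,|y'|-\sqrt{p/d}\,|y''|,\qquad r=\sqrt{p/d}\,|y'|+\sqrt{q/d}\,|y''| .
\]
Then $h$ is a homogeneous signed distance function and $r=|\pi|$. Under Lebesgue measure, given the foot, $t=h/r$ has a density proportional to $(t+b)^{p-1}(a-t)^{q-1}$ on $[-b,a]$, where $a=\sqrt{q/p}$ and $b=\sqrt{p/q}$. This beta distribution has mean $0$ and variance $1/(d+1)$. Hence the cone $\{h=0\}$ satisfies \eqref{eq:sc} for the density proportional to $e^{-r^2}$. Already in $\R^3$, therefore, self-consistency alone does not prevent singularities.

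In $\R^d$, the perturbation used for Theorem~\ref{th:cone} is an improvement when $m(t^2)<4/d^2$. For the cones above, this holds only if $d\leq4$. We do not know whether solutions to \eqref{eq:max} are always regular for $d=4$, or whether they can be singular for $d\geq5$.
\end{Example}

\appendix
\section{Properties of signed distance functions}
\label{sec:app}

The following facts are standard. For item (e), compare \cite{CFM}.

\begin{Lemma}\label{lem:app}
Let $f$ be a signed distance function with zero set $G$, and let $\psi(y)=|y|^2-f(y)^2$.
\begin{enumerate}
\item The function $\psi(y)=\sup_{x\in G}(2\ip{x}{y}-|x|^2)$ is convex. If $x$ is a foot of $y$, then $2x\in\partial\psi(y)$, $\psi(y)=|x|^2+2\ip{x}{y-x}$, and $x$ is the only foot of each point of $[x,y)$. Almost everywhere, the foot is unique, $\nabla\psi=2\pi$, and $f\nabla f=y-\pi$.
\item $2\ip{y}{w}\leq\psi(y)+\psi(w)+2f(y)f(w)$ for all $y,w\in\R^d$.
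\item If $x$ is two-sided, then the points with foot $x$ form a closed interval of a line $x+\R n(x)$, on which $f(x+tn(x))=t$.
\item If $|e|=1$ and $f(x\pm\lambda e)=\pm\lambda$ for some $\lambda>0$, then
\[
|f(y)-\ip{y-x}{e}|\leq|y-x|^2/(2\lambda),\qquad y\in\R^d .
\]
\item If $|n_i|=1$ and $f(w_i\pm\delta n_i)=f(w_i)\pm\delta$ for $i=1,2$, then $\delta|n_1-n_2|\leq|w_1-w_2|$.
\item If signed distance functions $f_j$ converge locally uniformly to $g$, then $g$ is a signed distance function. For each $y$, the limit points of the feet of $y$ for $f_j$ are feet of $y$ for $g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (a) follows from the expansion of $|y-x|^2$, the strict triangle inequality, and the almost everywhere differentiability of convex functions. Item (b) restates $|f(y)-f(w)|^2\leq|y-w|^2$.

For (c), let $x$ be a foot of $y^+$ and $y^-$ with $\pm f(y^\pm)>0$. Then
\[
|y^+-y^-|\geq f(y^+)-f(y^-)=|y^+-x|+|x-y^-|,
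\]
so $x\in[y^-,y^+]$. Either point thus determines the line containing the other.

For (d), we have
\[
f(y)\geq\lambda-|y-x-\lambda e|\geq\ip{y-x}{e}-|y-x|^2/(2\lambda),
\]
by the inequality $2\lambda s\leq\lambda^2+s^2$. The upper bound is symmetric.

For (e), we add the two inequalities
\[
|w_1-w_2\pm\delta(n_1+n_2)|^2\geq(f(w_1)-f(w_2)\pm2\delta)^2
\]
and obtain $|w_1-w_2|^2\geq\delta^2(4-|n_1+n_2|^2)=\delta^2|n_1-n_2|^2$.

In (f), the feet of $y$ are bounded, and each limit point $x$ satisfies $g(x)=0$ and $|y-x|=|g(y)|$. As $g$ is $1$-Lipschitz, no zero of $g$ is closer to $y$.
\end{proof}

\end{document}
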